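\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,array,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\cmax}{c_{\max}}
\newcommand{\histogram}{\textsc{Histogram}}
\newcommand{\maxsum}{\textsc{MaxSum}}
\newcommand{\minsum}{\textsc{MinSum}}
\newcommand{\sumselect}{\textsc{SumSelect}}

\title{Tight Bounds for Differentially Private Histogram Queries\\ under Continual Observation}
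\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A private algorithm under continual observation reads a stream of $T$ rows and publishes an answer after each of them. We consider rows from $\{0,1\}^d$ and $k$ monotone queries of sensitivity $1$ on the column sums, with values at most $\cmax$. For constant $\eps$, Henzinger, Sricharan and Steiner gave an $\eps$-differentially private algorithm with error $O(d\log^2(dk\cmax)+k\log(k\cmax)+\log T)$. We reduce the error to
\[
O\big(dL^{3/2}+\sqrt d\,L^2+\log T\big),\qquad L=\log(2+\min\{k\cmax,T\}),
\]
for unknown $\cmax$ and $T$. We also prove that the smaller of this bound and $\cmax$ is optimal up to a constant factor once $\min\{k\cmax,T\}\ge d^{2+\Omega(1)}$. For $(\eps,\delta)$-differential privacy the corresponding tight bound is $L^{3/2}\sqrt{d\min\{d+L,\log(1/\delta)\}}+\log T$. This settles the error of the maximum and minimum column sum, of every quantile, and of selecting the largest column in that range. For releasing the whole histogram with $\eps$-differential privacy we obtain the optimal error for all $d$ and $T$.
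\end{abstract}

\section{Introduction}

Differential privacy \citep{DMNS06} asks that changing one row of a data set has little effect on the distribution of an algorithm's output. Under \emph{continual observation} \citep{DNPR10,CSS11} the rows arrive over $T$ time steps, an output is due at every step, and the requirement applies to the whole sequence of outputs.

The basic problem in this model is binary counting, where each row is one bit and the output is the running sum. The binary tree mechanism has error $O(\log^2T)$ with $\eps$-differential privacy. \citet{BDL26} and \citet{HL26} recently proved that this is optimal.

In this work the rows have $d$ bits and the queries are functions of the $d$ column sums. For releasing all column sums, the known bounds are $O(d\log^2(dT))$ and, for large $T$, $\Omega(d+\log^2T)$. It turns out that neither is tight: the answer is $\Theta(d\log^{3/2}T+\sqrt d\log^2T)$ when $T\ge d^{1+\Omega(1)}$. We prove this in the more general, output-sensitive setting of \citet{HSS23}, whose main theorem we improve to an optimal one. Table~\ref{tab} compares the bounds.

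\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|m{3.5cm}|m{5.5cm}|m{5.9cm}|}
\hline
\textbf{Problem} & \textbf{previous upper bound} & \textbf{new upper and lower bound}\\\hline
$k$ queries, $\eps$-dp & $d\log^2(dk\cmax)+k\log(k\cmax)+\log T$ & $dL^{3/2}+\sqrt d\,L^2+\log T$\\\hline
$k$ queries, $(\eps,\delta)$-dp & $(\sqrt d\log^{3/2}(dk\cmax)+\sqrt k\log(k\cmax)+\log T)\log(1/\delta)$ & $L^{3/2}\sqrt{d\min\{d+L,\log(1/\delta)\}}+\log T$\\\hline
\histogram, quantiles, \sumselect, $\eps$-dp & $d\log^2(dT)$ & $d\log^{3/2}T+\sqrt d\log^2T$\\\hline
\end{tabular}
\caption{Errors up to constant factors, for constant $\eps$ and constant failure probability. The previous bounds are from \citet{HSS23,HSS25}. Here $N=\min\{k\cmax,T\}$ and $L=\log N$, with $N=T$ in the last row. The lower bounds assume $N\ge Cd^{2+\Omega(1)}$ and are capped by the trivial error $\cmax$.}
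\label{tab}
\end{table}

\subsection{Overview of results}

Throughout, $0<\eps\le1$. We write $\lambda=\ln(\eps/\delta)$, with $\lambda=\infty$ if $\delta=0$, and
\[
\Psi_\delta(L)=L^{3/2}\sqrt{d\cdot\min\{d+L,\lambda\}},
\qquad\text{so that}\qquad
\Psi_0(L)=\Theta\big(dL^{3/2}+\sqrt d\,L^2\big).
\]
The problems and the error measure are defined in Section~\ref{sec:problems}.

\paragraph{Upper bounds.}
The following theorem strengthens both parts of Theorem~1 of \citet{HSS23}.

\begin{theorem}\label{thm:upper}
Let $q_1,\dots,q_k$ be monotone histogram queries and let $0<\beta\le1/2$. Let $\cmax^t$ be the largest query value at time $t$, and let $N_t=\min\{k\cmax^t,t\}$. There are algorithms, given neither $T$ nor $\cmax$, whose error obeys the following bounds at all times $t$ simultaneously with probability at least $1-\beta$.
\begin{enumerate}
\item An $\eps$-differentially private algorithm has error
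\[
O\Big(\eps^{-1}\Big(dL^{3/2}+\sqrt d\,L^2+\log\frac{2+\eps t}{\beta}\Big)\Big),\qquad L=\log(2+\eps N_t/d).
\]
\item For $0<\delta\le\eps/e$, an $(\eps,\delta)$-differentially private algorithm has error
\[
O\Big(\eps^{-1}\Big(L\sqrt{d\lambda\,(L+\log(d/\beta))}+\log\frac{2+\eps t}{\beta}\Big)\Big),\qquad L=\log(2+\eps N_t).
\]
\end{enumerate}
\end{theorem}

In the first part, the term $dL^2$ of the earlier bound shrinks by a factor $\min\{\sqrt d,\sqrt L\}$, and the failure probability costs only an additive $\eps^{-1}\log(1/\beta)$. In both parts the dependence on the number of queries drops from polynomial to polylogarithmic.

\paragraph{Lower bounds.}
Every term of the bound is needed.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that the following holds for all $(\eps,\delta)$-differentially private algorithms on streams of length $T$, whenever $\eps T\ge Cd$ and $0\le\delta\le\eps/(C(d+\log(\eps T)))$.
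\begin{enumerate}
\item The error for \histogram\ is $\Omega\big(\eps^{-1}\Psi_\delta(\log(\eps T/d))\big)$.
\item Let $k,c$ be positive integers such that $N=\min\{kc,T\}$ satisfies $\eps N\ge Cd^2$. There are $k$ monotone histogram queries with values in $[0,c]$ for which the error is
\[
\Omega\Big(\min\Big\{c,\ \eps^{-1}\big(\Psi_\delta(\log(\eps N/d^2))+\log(\eps T)\big)\Big\}\Big).
\]
For $k=1$ the query can be any quantile, truncated at $c$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tight}
Fix $\gamma>0$. In the first two items let $\delta$ and $C$ be as in Theorem~\ref{thm:lower}; the implied constants there depend only on $\gamma$.
\begin{enumerate}
\item If $N=\min\{k\cmax,T\}$ satisfies $\eps N\ge Cd^{2+\gamma}$, the optimal error for the hardest family of $k$ monotone histogram queries with values at most $\cmax\in\N$ is
\[
\Theta\Big(\min\Big\{\cmax,\ \eps^{-1}\big(\Psi_\delta(\log(\eps N))+\log(\eps T)\big)\Big\}\Big).
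\]
\item If $\eps T\ge Cd^{2+\gamma}$, the optimal error is $\Theta(\eps^{-1}\Psi_\delta(\log(\eps T)))$ for each of \histogram, \maxsum, \minsum, any other quantile, and (for $d\ge2$) \sumselect.
\item For $\delta=0$, $\eps\le1/4$ and all $d,T\ge1$, the optimal error for \histogram\ is
\[
\Theta\big(\min\{T,\ \eps^{-1}\Psi_0(\log(2+\eps T/d))\}\big).
\]
\end{enumerate}
\end{corollary}

For $\delta=0$ the exponent $2$ in the first two items cannot be lowered. Recomputing a single query with Laplace noise every $\lceil\sqrt{T/\eps}\rceil$ steps gives error $O(\sqrt{T/\eps}\log(2+\eps T))$ in any dimension \citep[cf.][]{JRSS23}, and this is $o(d/\eps)$ if $\eps T\le d^{2-\gamma}$. We do not determine the optimal error for general queries when $\eps N\le d^{2+o(1)}$. Also, our results concern error only. The $\eps$-differentially private algorithm samples from an explicit log-concave density, and we do not analyze the time this takes.

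\subsection{Technical Overview}

We take $\eps$ and $\beta$ to be constants in this section.

\paragraph{Histogram queries.}
We keep the design of \citet{DNRR15} and \citet{HSS23}. The sparse vector technique cuts the stream into intervals, a tree mechanism releases a noisy histogram at the end of each interval, and that histogram helps decide when the next interval ends. We change two things.

The first is the rule for ending an interval. We compare every query with its own value on the last released histogram. No per-query thresholds have to be maintained, and it was their private updates that cost $k\log(k\cmax)$.

The second is the noise in the tree. In a tree of height $L$, one row moves the vector of node sums by a vector of Euclidean length $O(\sqrt{dL})$, and all such vectors lie in the convex hull of $2^{d+L}$ of them. Gaussian noise of scale $\sqrt{dL}\cdot\sqrt{d+L}$ therefore has small privacy loss in all these directions at once, except on a rare event. We remove the exception by restricting the gradient of the Gaussian log-density to a polytope. The key point is that the new log-density is still smooth. This forces its gradient to be subgaussian \emph{under the new distribution}, so the restriction is rarely active there too.

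\paragraph{Lower bounds.}
In one dimension, \citet{HL26} detect a change of the input by adding up clipped measurements along a path in a tree of height $H\approx\log T$. In the static setting, fingerprinting arguments detect a row by adding up measurements over the $d$ columns. With both available we have an $H\times d$ matrix of measurements. The plain sum of its entries is a poor test: in the absence of a signal it can behave like a product of two random walks, whose tail is too heavy. We sum along the shorter side of the matrix, clip, and then sum along the longer side. This keeps a constant fraction of the signal and has a Gaussian tail down to probability $e^{-\Theta(d+H)}$. Group privacy turns this into the factor $\sqrt{\min\{d+H,\lambda\}}$.

\subsection{Related work}

\paragraph{Histograms and related queries.}
The bounds of \citet{HSS23} also appear in \citet{HSS25}, and \citet{HSV24} revisit the privacy of that mechanism using concurrent composition. \citet{JRSS23} determine the error of \maxsum\ and \sumselect\ up to polylogarithmic factors. Our Lemma~\ref{lem:embed} uses their idea of inserting public rows to read the columns one at a time. \citet{LWY26} study these problems when a relative error is allowed. For an unknown horizon we use growing blocks as in \citet{CSS11} and decreasing failure probabilities as in \citet{QY22}.

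\paragraph{Lower bounds.}
For $d=1$, the first part of Theorem~\ref{thm:lower} is due to \citet{BDL26} (for $\delta=0$) and \citet{HL26} (for general $\delta$). The observation that differences between subtree maxima add up to the $\ell_\infty$ error comes from the former paper. The use of a random stream, a shifted residual, clipped probes and group privacy comes from the latter. The correlation test over columns originates in fingerprinting and tracing \citep{BUV14,DSSUV15}, which \citet{SU16} combined with group privacy. Our contribution is a test under which the two effects multiply. The term $\log T$ is due to \citet{DNPR10} for $\delta=0$ and to \citet{CLNSS24} for $\delta>0$.

\paragraph{Noise for pure differential privacy.}
Noise adapted to the set of possible shifts goes back to the $K$-norm mechanism of \citet{HT10}. The function in our Lemma~\ref{lem:envelope} is a Moreau envelope \citep{Mor65} of a seminorm. Lipschitz extensions of output densities were used by \citet{BCSZ18}, and \citet{Zou26} uses a one-sided bound on second derivatives of log-probabilities to obtain pure privacy for query release. The final reweighting in Lemma~\ref{lem:tree} is the exponential mechanism \citep{MT07} with the $\ell_\infty$ score used by \citet{SU16}.

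\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $\N=\{0,1,\dots\}$ and $y_+=\max\{y,0\}$. Logarithms are to base $2$ unless written $\ln$. For vectors and matrices, $\|\cdot\|_\infty$ is the largest absolute value of an entry. Let $\clip(y)=\max\{-1,\min\{1,y\}\}$.

\paragraph{Dyadic intervals.}
A set of $2^\ell$ consecutive indices, $\ell\ge1$, is the leaf set of a complete binary tree. We identify a node with its set of leaves. Every leaf lies in $\ell+1$ nodes. Every nonempty prefix of the leaves is a disjoint union of at most $\ell$ nodes, given by the binary expansion of its length. We call these nodes its \emph{cover}.

\subsection{Differential Privacy Preliminaries}

A stream is a sequence $x=x^1,x^2,\dots$ of rows in $\{0,1\}^d$. Two streams are \emph{neighboring} if they differ in one row. The output of an algorithm at time $t$ may depend only on $x^1,\dots,x^t$ and on its coins.

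\begin{definition}
An algorithm $\A$ is \emph{$(\eps,\delta)$-differentially private} ($(\eps,\delta)$-dp) if $\Pr[\A(x)\in S]\le e^\eps\Pr[\A(x')\in S]+\delta$ for all neighboring finite streams $x,x'$ and all measurable sets $S$ of output sequences. For $\delta=0$ we say $\eps$-dp.
\end{definition}

\begin{fact}[Group privacy]\label{fact:group}
If $\A$ is $(\eps,\delta)$-dp and $x,x'$ differ in at most $s/\eps$ rows, then $\Pr[\A(x)\in S]\le e^s\Pr[\A(x')\in S]+e^s\delta/\eps$.
\end{fact}

This follows by applying the definition $g\le s/\eps$ times, since $\sum_{i<g}e^{i\eps}\le e^s/\eps$. Let $\Lap(b)$ be the distribution with density $e^{-|y|/b}/(2b)$.

\begin{fact}[AboveThreshold; \citealp{DR14,LSL17}]\label{fact:svt}
Let $Q_1,Q_2,\dots$ be real functions of the stream that change by at most $1$ between neighbors, and let $\Theta_1,\Theta_2,\dots$ be fixed numbers. Draw $\tau\sim\Lap(4/\eps)$ and $\mu_1,\mu_2,\ldots\sim\Lap(8/\eps)$ independently. Releasing the first $i$ with $Q_i+\mu_i>\Theta_i+\tau$, or that there is none, is $(\eps/2)$-dp.
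\end{fact}

\subsection{Probability Preliminaries}

\begin{fact}\label{fact:tails}
Let $y\ge0$. If $X\sim\Lap(b)$, then $\Pr[|X|>yb]=e^{-y}$. If $X\sim N(0,1)$, then $\Pr[|X|>y]\le2e^{-y^2/2}$ and $\E(X-y)_+\le e^{-y^2/2}$.
\end{fact}

\begin{fact}[Azuma--Hoeffding]\label{fact:azuma}
If $X$ is a sum of $m$ martingale differences with values in $[-1,1]$, then $\Pr[X>y]\le e^{-y^2/(2m)}$ for $y\ge0$.
\end{fact}

\subsection{Problem Definitions}\label{sec:problems}

The \emph{histogram} at time $t$ is $h^t=x^1+\dots+x^t$. We use the query class of \citet{HSS23}.

\begin{definition}
A \emph{monotone histogram query} is a function $q:\N^d\to\R$ that is nondecreasing in every coordinate, has $q(0)=0$, and has sensitivity $1$, that is, $|q(h)-q(h')|\le\|h-h'\|_\infty$. Its value at time $t$ is $q(h^t)$.
\end{definition}

\histogram\ consists of the $d$ queries $h\mapsto h_i$. A \emph{quantile} is the $\rho$th smallest column sum for a fixed $\rho\in[d]$; the cases $\rho=1$ and $\rho=d$ are \minsum\ and \maxsum. The error at time $t$ is the largest absolute error of an answer. In \sumselect\ the output is an index $i$, and its error is $\max_{i'}h^t_{i'}-h^t_i$. When no failure probability is mentioned, an algorithm \emph{has error $\alpha$} if on every stream, with probability at least $2/3$, its error is at most $\alpha$ at all times.

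\section{Histogram queries}\label{sec:upper}

We first treat $\eps$-differential privacy. The algorithm splits the stream into intervals numbered $j=1,2,\dots$. When interval $j$ closes, it adds a noise vector $Z_j\in\R^d$ to the true histogram. The sequence $Z_1,Z_2,\dots$ is independent of the data and is defined as follows.

\paragraph{Noise in one tree.}
Consider a tree with $2^\ell$ leaves, and let $\zeta=(\zeta_u)_u$ assign a vector in $\R^d$ to each node $u$. Define the seminorm
\[
\err(\zeta)=\max_{\text{prefixes }I}\Big\|\sum_{u\text{ in the cover of }I}\zeta_u\Big\|_\infty .
\]
For a leaf $j$ and $v\in[-1,1]^d$, let $a_{j,v}$ assign $v$ to the nodes containing $j$ and $0$ to the others. A cover has at most one node containing $j$, so $\err(a_{j,v})\le1$. We prove the next lemma in Section~\ref{sec:noise}.

\begin{lemma}\label{lem:tree}
Let $B(\ell)=7\ell^{3/2}\sqrt{d(d+\ell)}$. For every $\ell\ge1$ there is a positive probability density $\varphi_\ell$ on the vectors $\zeta$ such that
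\begin{enumerate}
\item $\varphi_\ell(\zeta)\le e^{\eps/2}\varphi_\ell(\zeta+a_{j,v})$ for all $\zeta$, all leaves $j$ and all $v\in[-1,1]^d$;
\item $\E_{\zeta\sim\varphi_\ell}\exp(\eps\cdot\err(\zeta)/4)\le e^{B(\ell)}$.
\end{enumerate}
\end{lemma}

\paragraph{Noise for the whole stream.}
Split the positive integers into consecutive blocks $r=0,1,\dots$, where block $r$ has $2^{\ell_r}$ elements and $\ell_r=2^r$. Let $r(j)$ be the block containing $j$. If $r(j)\ge1$ then $j>2^{\ell_{r(j)}/2}$, so for all $j$
\begin{equation}\label{eq:height}
\ell_{r(j)}\le2\log(j+1).
\end{equation}
Build a tree on each block $r$ and draw $\zeta^{(r)}\sim\varphi_{\ell_r}$ independently. The roots of the blocks before $r(j)$, together with a cover inside block $r(j)$, partition $[j]$. Let $Z_j$ be the sum of the noise vectors at these nodes.

\paragraph{The algorithm.}
Algorithm~\ref{alg} stores the last released histogram $s$ and the sum $w$ of the rows in the current interval. It tests whether to close the interval every $b=\lceil1/\eps\rceil$ steps. Its parameters are
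\[
\alpha_j=1+\frac4\eps\Big(\sum_{r\le r(j)}B(\ell_r)+\ln\frac{2^{r(j)+2}}{\beta}\Big),
\qquad
\Gamma_t=\frac{12}\eps\ln\frac{8(t/b)^2}{\beta}.
\]
The function $\mathrm{round}$ replaces each coordinate by the nearest element of $\N$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Answering $k$ monotone histogram queries}\label{alg}
$j\gets1$, $s\gets0^d$, $w\gets0^d$, $p_0\gets0$, $\tau_1\gets\Lap(4/\eps)$\;
\For{$t=1,2,\dots$}{
  $w\gets w+x^t$\;
  \If{$b$ \textnormal{divides} $t$}{
    $Q_t\gets\max_{i\in[k]}|q_i(s+w)-q_i(s)|$, \ $\mu_t\gets\Lap(8/\eps)$\;
    \If{$Q_t+\mu_t>3\alpha_j+\Gamma_t+\tau_j$}{
      $p_j\gets t$, \ $s\gets\mathrm{round}(h^t+Z_j)$, \ $w\gets0^d$\tcp*{close interval $j$}
      $j\gets j+1$, \ $\tau_j\gets\Lap(4/\eps)$\;
    }
  }
  \textbf{output} $(q_1(s),\dots,q_k(s))$\;
}
\end{algorithm}

\subsection{Privacy}

\begin{lemma}\label{lem:privacy}
Algorithm~\ref{alg} is $\eps$-differentially private.
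\end{lemma}

\begin{proof}
Let $x,x'$ be streams of length $T$ that differ only at time $t^*$, and let $v=x^{t^*}-(x')^{t^*}$. Only the blocks up to $r(T+1)$ matter. Let $\zeta$ be the noise at all their nodes and let $\varphi$ be its density, which is the product of the $\varphi_{\ell_r}$.

A sequence of closing times $p=(p_1,\dots,p_J)$ defines intervals $I_j=(p_{j-1},p_j]$ for $j\le J$, $I_{J+1}=(p_J,T]$, and $I_j=\emptyset$ for $j>J+1$. For each node $u$ put
\[
S_u(x,p)=\sum_{j\in u}\sum_{t\in I_j}x^t,\qquad Y_u=S_u(x,p)+\zeta_u .
\]
For $j\le J$, the vector $h^{p_j}+Z_j$ is the sum of $Y_u$ over the nodes that partition $[j]$. So all values of $s$, and all outputs, are functions of $(p,Y)$. It suffices to prove privacy for this pair. Its density on input $x$ is
\[
f_x(p,Y)=\varphi\big(Y-S(x,p)\big)\prod_{j=1}^{J+1}P_j(x).
\]
Here $P_j(x)$ is the probability over $\tau_j$ and the $\mu_t$ that interval $j$, started after $p_{j-1}$ with the value of $s$ given by $Y$, closes at $p_j$. For $j=J+1$ it is the probability that the interval stays open through time $T$.

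With $(p,Y)$ fixed, $P_j(x)$ depends only on the rows in $I_j$. Let $j^*$ be the index with $t^*\in I_{j^*}$. Then $P_j(x)=P_j(x')$ for $j\ne j^*$. For fixed $s$ each $Q_t$ has sensitivity $1$, so Fact~\ref{fact:svt} gives $P_{j^*}(x)\le e^{\eps/2}P_{j^*}(x')$. Finally, $S(x,p)-S(x',p)=a_{j^*,v}$, which is supported in a single block. With $\zeta=Y-S(x,p)$ we obtain
\begin{equation}\label{eq:ratio}
f_x(p,Y)\le e^{\eps/2}\,\frac{\varphi(\zeta)}{\varphi(\zeta+a_{j^*,v})}\,f_{x'}(p,Y).
\end{equation}
By Lemma~\ref{lem:tree} the fraction is at most $e^{\eps/2}$.
\end{proof}

\subsection{Accuracy}

We first bound all the noise variables. We then bound the error within an interval and the number of intervals.

\begin{lemma}\label{lem:rv}
With probability at least $1-\beta$, we have $\|Z_j\|_\infty\le\alpha_j-1$ for all $j$, and $|\mu_t-\tau_j|\le\Gamma_t$ in every test.
\end{lemma}

\begin{proof}
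We have $\|Z_j\|_\infty\le\sum_{r\le r(j)}\err(\zeta^{(r)})$. By independence, Lemma~\ref{lem:tree} and Markov's inequality, this sum exceeds $\alpha_j-1$ with probability at most $\beta/2^{r(j)+2}$. This event depends on $j$ only through $r(j)$, so a union bound over the blocks costs $\beta/2$.

By Fact~\ref{fact:tails}, the bounds $|\mu_t|\le8\eps^{-1}\ln(8(t/b)^2/\beta)$ and $|\tau_j|\le4\eps^{-1}\ln(8j^2/\beta)$ all hold except with probability $2\sum_{i\ge1}\beta/(8i^2)<\beta/2$. In a test at time $t$ we have $j\le t/b$, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:acc}
Assume the bounds of Lemma~\ref{lem:rv}. Consider a test at time $t$, made in interval $j$. Then the output at time $t$ has error at most $4\alpha_j+2\Gamma_t$, and $j\le1+N_t/\alpha_1$.
\end{lemma}

\begin{proof}
Rounding adds at most $1/2$ to the error of a released histogram, and $\alpha_j$ is nondecreasing in $j$. Hence, when the test is made,
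\[
\|(s+w)-h^t\|_\infty=\|s-h^{p_{j-1}}\|_\infty\le\alpha_j .
\]
If the interval stays open, then $Q_t\le3\alpha_j+2\Gamma_t$, and so $|q_i(s)-q_i(h^t)|\le Q_t+\alpha_j\le4\alpha_j+2\Gamma_t$ for all $i$. If it closes, the new output has error at most $\alpha_j$. In that case also $Q_t>3\alpha_j$, and therefore
\[
\max_i|q_i(h^{p_j})-q_i(h^{p_{j-1}})|\ge Q_t-2\alpha_j>\alpha_1 .
\]
Sum the left side over the intervals closed by time $t$. The sum is at most $t$ by sensitivity, and at most $\sum_iq_i(h^t)\le k\cmax^t$ by monotonicity. So at most $N_t/\alpha_1$ intervals are closed by time $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, part 1]
Privacy is Lemma~\ref{lem:privacy}. The numbers $B(\ell_r)$ grow geometrically, so \eqref{eq:height} gives $\alpha_j=O(\eps^{-1}(\Psi_0(\log(j+1))+\log(1/\beta)))$. Since $\alpha_1\ge d/\eps$, Lemma~\ref{lem:acc} gives $\log(j+1)\le L$. Also $t/b\le\eps t$. This proves the bound at test times. At any other time, the error exceeds the error at the last test (or at time $0$) by at most $b-1<1/\eps$.
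\end{proof}

\subsection{Construction of the noise}\label{sec:noise}

The next lemma has nothing to do with trees. It says that Gaussian noise can be given pure differential privacy by replacing it with something else with probability $p$.

\begin{lemma}\label{lem:envelope}
Let $U\subset\R^D$ be finite and nonempty, with $U=-U$ and $\|a\|_2\le\Delta$ for all $a\in U$. Let $\Delta,\eta>0$, $0<p<1$ and $\sigma=\Delta\sqrt{2\ln(|U|/p)}/\eta$. There is a log-concave probability density $\psi$ on $\R^D$ such that
\begin{enumerate}
\item $\psi(z)\le e^\eta\psi(z+a)$ for all $z$ and all $a$ in the convex hull of $U$;
\item $\psi$ is pointwise at least $1-p$ times the density of $N(0,\sigma^2I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\{y:\langle y,a\rangle\le\eta\text{ for all }a\in U\}$ and define the convex function
\[
f(z)=\max_{y\in P}\Big(\langle y,z\rangle-\frac{\sigma^2}2\|y\|_2^2\Big).
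\]
Let $y(z)$ be the maximizer, which is the projection of $z/\sigma^2$ onto $P$. Dropping the constraint shows that $f(z)\le\|z\|_2^2/(2\sigma^2)$. Equality holds if no constraint of $P$ is tight at $y(z)$. Since $P$ contains the ball of radius $\eta/\Delta$, we have $f(z)\ge\eta\|z\|_2/\Delta-\sigma^2\eta^2/(2\Delta^2)$. Thus $V=\int e^{-f}$ is finite, and we set $\psi=e^{-f}/V$.

For $y\in P$ and $a$ in the convex hull of $U$ we have $\langle y,a\rangle\le\eta$. So $f(z+a)\le f(z)+\eta$, which is the first claim.

For the second claim, strong concavity and the optimality of $y(z)$ give, for all $y\in P$,
\[
\langle y,z\rangle-\frac{\sigma^2}2\|y\|_2^2\le f(z)-\frac{\sigma^2}2\|y-y(z)\|_2^2 .
\]
Adding $\langle y,w\rangle$ and maximizing over $y$ yields, for every $w\in\R^D$,
\[
f(z+w)\le f(z)+\langle y(z),w\rangle+\frac{\|w\|_2^2}{2\sigma^2}.
\]
Lebesgue measure is translation invariant, so
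\[
1=\frac1V\int e^{-f(z-w)}\,dz\ \ge\ e^{-\|w\|_2^2/(2\sigma^2)}\;\E_{z\sim\psi}\,e^{\langle y(z),w\rangle}.
\]
For $a\in U$, take $w=\eta\sigma^2a/\Delta^2$ and apply Markov's inequality:
\[
\Pr_{z\sim\psi}[\langle y(z),a\rangle\ge\eta]\le e^{-\eta^2\sigma^2/(2\Delta^2)}=p/|U| .
\]
So with $\psi$-probability at least $1-p$ no constraint is tight, and then $f(z)=\|z\|_2^2/(2\sigma^2)$. Hence $(1-p)V\le V_0$, where $V_0=\int e^{-\|z\|_2^2/(2\sigma^2)}dz$. We conclude that $\psi(z)\ge(1-p)e^{-\|z\|_2^2/(2\sigma^2)}/V_0$ for every $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Apply Lemma~\ref{lem:envelope} with $\eta=\eps/4$, $p=1/2$ and $U=\{a_{j,v}:j\text{ a leaf},\ v\in\{-1,1\}^d\}$. Here $|U|=2^{\ell+d}$ and $\Delta^2=(\ell+1)d$. The convex hull of $U$ contains $a_{j,v}$ for every $v\in[-1,1]^d$. Put
\[
\varphi_\ell(\zeta)=\psi(\zeta)\,e^{-\eta\,\err(\zeta)}/\nu,\qquad \nu=\E_{\zeta\sim\psi}\,e^{-\eta\,\err(\zeta)} .
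\]
A shift by $a_{j,v}$ changes each of the two factors by a factor of at most $e^{\eta}$. This proves the first claim.

The expectation in the second claim equals $1/\nu$. Let $R=\sigma\sqrt{2\ell\ln(2^{\ell+2})}$. Under $N(0,\sigma^2I)$, each coordinate of the sum over a cover is Gaussian with variance at most $\ell\sigma^2$. By Fact~\ref{fact:tails}, in a fixed column all $2^\ell$ such sums lie in $[-R,R]$ with probability at least $1/2$. The columns are independent, so $\err(\zeta)\le R$ has Gaussian probability at least $2^{-d}$, and $\psi$-probability at least $2^{-d-1}$. Therefore
\[
\ln(1/\nu)\le(d+1)\ln2+\eta R=(d+1)\ln 2+2\ln2\sqrt{\ell(\ell+1)(\ell+2)\,d\,(d+\ell+1)} .
\]
The first term is at most $2d$, and the second is at most $5\ell^{3/2}\sqrt{d(d+\ell)}$. Their sum is at most $B(\ell)$.
\end{proof}

\subsection{Extensions}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, part 2]
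Run Algorithm~\ref{alg} with independent $N(0,\sigma_r^2)$ noise in every coordinate of every node of block $r$, where
\[
\sigma_r=\eps^{-1}\sqrt{32\lambda d(\ell_r+1)},\qquad
\alpha_j=1+\sum_{r\le r(j)}\sigma_r\sqrt{2\ell_r\ln(2^{\ell_r+r+3}d/\beta)} .
\]

\emph{Privacy.} The derivation of \eqref{eq:ratio} is unchanged. Run the algorithm on $x$ and let $\Lambda=\ln(\varphi(\zeta)/\varphi(\zeta+a_{j^*,v}))$. The event $j^*=j$ is determined by the Laplace variables and by $Z_1,\dots,Z_{j-1}$. It is therefore independent of the noise at the nodes containing $j$. Conditioned on this event, $\Lambda\sim N(\kappa^2/2,\kappa^2)$ with $\kappa=\|a_{j,v}\|_2/\sigma_{r(j)}\le\eps/\sqrt{32\lambda}$. Since $\kappa^2/2\le\eps/4$, Fact~\ref{fact:tails} gives
\[
\E[(\Lambda-\eps/2)_+\mid j^*=j]\le\kappa\,e^{-\eps^2/(32\kappa^2)}\le\eps e^{-\lambda}=\delta .
\]
By \eqref{eq:ratio}, every set $S$ of pairs $(p,Y)$ satisfies
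\[
\Pr\nolimits_x[S]-e^\eps\Pr\nolimits_{x'}[S]\le\E(1-e^{\eps/2-\Lambda})_+\le\E(\Lambda-\eps/2)_+\le\delta .
\]

\emph{Accuracy.} By Fact~\ref{fact:tails} and a union bound, $\err(\zeta^{(r)})$ exceeds the $r$th summand of $\alpha_j$ with probability at most $\beta/2^{r+2}$. So Lemmas~\ref{lem:rv} and~\ref{lem:acc} still hold. Now $\alpha_1\ge1/\eps$, which gives $\log(j+1)\le L$. By \eqref{eq:height}, $\alpha_j=O(\eps^{-1}L\sqrt{d\lambda(L+\log(d/\beta))})$, and we conclude as in part~1.
\end{proof}

Monotonicity was used only to count the intervals in Lemma~\ref{lem:acc}. Theorem~\ref{thm:upper} therefore holds for arbitrary histogram queries of sensitivity $1$ if $N_t$ is replaced by the total variation $\sum_{t'\le t}\max_i|q_i(h^{t'})-q_i(h^{t'-1})|$.

\section{Lower bound for histograms}\label{sec:lower}

We prove the lower bound for an easier, offline task. In the \emph{checkpoint problem} the stream consists of $n$ slots of equal length. The algorithm sees the whole stream $x$ and estimates the matrix $h(x)\in\R^{n\times d}$ whose $t$th row is the histogram at the end of slot $t$.

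\begin{proposition}\label{prop}
Let $H\ge H_0:=4\cdot10^6$ be an integer and let $\delta\le\eps/\max\{d,H\}$. There is a stream length $T_0\le20^Hd/\eps$ for which every $(\eps,\delta)$-dp algorithm for the checkpoint problem with $n=5^H$ slots has error greater than
\[
\frac{H^{3/2}\sqrt{ds}}{160000\,\eps}=\Omega\big(\eps^{-1}\Psi_\delta(H)\big),
\qquad\text{where } s=\min\Big\{\frac{\max\{d,H\}}{H_0},\frac\lambda2\Big\}.
\]
\end{proposition}

\paragraph{Parameters.}
Let $m=\max\{d,H\}$ and $m'=\min\{d,H\}$. Since $\lambda\ge\ln m$, we have $s\ge1$. Set
\[
g=\lfloor s/\eps\rfloor,\qquad \theta=1000\sqrt{s/m}\le\tfrac12,\qquad K=g\sqrt{m'}/\theta,\qquad
W=\begin{cases}\lceil d/s\rceil&\text{if }d\ge H,\\ H2^d&\text{if }d<H.\end{cases}
\]
The stream length is $T_0=nWg$. It is at most $2\cdot5^Hd/\eps$ if $d\ge H$, and at most $10^HH^2/\eps$ if $d<H$. In both cases $T_0\le20^Hd/\eps$.

\paragraph{The input distribution.}
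Each slot has $W$ users. Each user holds an independent uniform vector $v\in\{-1,1\}^d$ and contributes $g$ copies of the row $(\one+v)/2$. Call the resulting stream $x$. Independently choose a uniform slot $t$ and a uniform user in it, and from now on let $v$ be that user's vector. Form $x'$ by replacing $v$ with a fresh uniform vector $v'$. Let $b_i=1$ if $v_i'\ne v_i$ and $b_i=0$ otherwise. Then
\begin{itemize}
\item $x$ and $x'$ differ in at most $g$ rows;
\item $x'$ is independent of the pair $(t,v)$, which is uniform;
\item $b$ is uniform in $\{0,1\}^d$ and independent of $x$ and of the chosen slot and user;
\item the matrix $D(t,v,b):=h(x)-h(x')$ has $i$th column $g\,v_ib_i\one_{\ge t}$, where $\one_{\ge t}\in\R^n$ is the indicator of $\{t,\dots,n\}$.
\end{itemize}

\paragraph{The score.}
Take the complete $5$-ary tree of height $H$ with leaves $[n]$. For $z\in\R^n$ and a node $u$, let $M_u(z)=\max_{t'\in u}z_{t'}$. If $u$ has children $u1,\dots,u5$ from left to right, its \emph{probe} is
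\[
G_u(z)=2M_{u3}(z)-M_{u1}(z)-M_{u5}(z).
\]
For a leaf $t$, let $u_1,\dots,u_H$ be the internal nodes on the path from the root to $t$. Let $\xi_\ell=1$ if the path leaves $u_\ell$ through the second child, $\xi_\ell=-1$ if it leaves through the fourth, and $\xi_\ell=0$ otherwise. For uniform $t$, given $u_\ell$, the variable $\xi_\ell$ has mean $0$ and is nonzero with probability $2/5$.

For a matrix $z\in\R^{n\times d}$ with columns $z^{(1)},\dots,z^{(d)}$, form the $H\times d$ matrix with entries
\[
X_{\ell,i}=\clip\big(\xi_\ell v_i\,G_{u_\ell}(z^{(i)})/K\big)=\xi_\ell v_i\,\clip\big(G_{u_\ell}(z^{(i)})/K\big).
\]
Its \emph{lines} are its columns if $d\ge H$ and its rows if $d<H$. There are $m$ lines, with $m'$ entries each. The score is
\[
F(z;t,v)=\sum_{\text{lines }\mathcal L}\clip\Big(\frac1{8\sqrt{m'}}\sum_{(\ell,i)\in\mathcal L}X_{\ell,i}\Big),
\]
and the shifted score is $\Phi(z,t,v,b)=F(z+D(t,v,b);t,v)$.

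Fix an $(\eps,\delta)$-dp algorithm $\A$ and let $Z=\A(x)-h(x)$ be its error matrix on $x$. We use three lemmas. Privacy makes the shifted score small. Replacing $v$ by an independent vector hardly changes its mean. After that replacement, accuracy makes it large.

\begin{lemma}\label{lem:small}
$\E\,\Phi(Z,t,v,b)\le4\sqrt{ms}$.
\end{lemma}

\begin{lemma}\label{lem:decouple}
Let $\tilde v\in\{-1,1\}^d$ be uniform and independent of everything else. Then
\[
|\E\,\Phi(Z,t,v,b)-\E\,\Phi(Z,t,\tilde v,b)|\le\sqrt{ms}.
\]
\end{lemma}

\begin{lemma}\label{lem:large}
Fix $z\in\R^{n\times d}$ and let $t,\tilde v,b$ be independent and uniform. Then $\E\,\Phi(z,t,\tilde v,b)\ge0$. If $\|z\|_\infty\le KH/80$, then $\E\,\Phi(z,t,\tilde v,b)\ge3\theta m/320$.
\end{lemma}

We derive the proposition first and prove the lemmas afterwards.

\begin{proof}[Proof of Proposition~\ref{prop}]
Suppose that $\|Z\|_\infty\le KH/80$ with probability at least $2/3$. The matrix $Z$ is independent of $(t,\tilde v,b)$, so Lemma~\ref{lem:large} gives
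\[
\E\,\Phi(Z,t,\tilde v,b)\ge\theta m/160=6.25\sqrt{ms}.
\]
Lemmas~\ref{lem:small} and~\ref{lem:decouple} bound the same quantity by $5\sqrt{ms}$, a contradiction. So the error exceeds $KH/80=gH^{3/2}\sqrt{d/s}/80000$, and $g\ge s/(2\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let
\[
F_1=F(\A(x)-h(x');t,v)=\Phi(Z,t,v,b),\qquad F_0=F(\A(x')-h(x');t,v).
\]
The matrix $\A(x')-h(x')$ is independent of $(t,v)$. Condition on it. If the lines are columns, also condition on $t$. As $\clip$ is odd, $F_0$ is then a sum of the $v_i$ with fixed coefficients in $[-1,1]$. If the lines are rows, condition on $v$ instead. Then $F_0$ is a sum of the $\xi_\ell$, and the coefficient of $\xi_\ell$ lies in $[-1,1]$ and depends only on $u_\ell$. In both cases Fact~\ref{fact:azuma} gives $\Pr[F_0>y]\le e^{-y^2/(2m)}$.

Apply Fact~\ref{fact:group} for each fixed $(x,x',t,v)$ and average. Since $e^s\delta/\eps\le e^{-\lambda/2}\le m^{-1/2}$, we get
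\[
\Pr[F_1>y]\le e^{s-y^2/(2m)}+m^{-1/2}.
\]
We have $F_1\le m$. With $y_0=\sqrt{2ms}$ it follows that
\[
\E F_1\le y_0+\int_{y_0}^\infty e^{s-y^2/(2m)}\,dy+\sqrt m\le y_0+\frac m{y_0}+\sqrt m\le4\sqrt{ms}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
Condition on $(x,Z,t,b)$. The chosen user is still uniform in slot $t$, so $v$ follows the empirical distribution $\pi$ of the $W$ vectors in that slot. Without the conditioning, these $W$ vectors are independent and uniform.

If $d\ge H$, then $\Phi$ is a sum of $d$ terms in $[-1,1]$, and the $i$th term depends on $v$ only through $v_i$. The two conditional expectations therefore differ by at most $\sum_i|\bar v_i|$, where $\bar v$ is the mean of $\pi$. This has expectation at most $d/\sqrt W\le\sqrt{ms}$.

If $d<H$, then $|\Phi|\le H$, so they differ by at most $H\sum_{y\in\{-1,1\}^d}|\pi(y)-2^{-d}|$. Each $\pi(y)$ has mean $2^{-d}$ and variance at most $2^{-d}/W$. So this has expectation at most $H\sqrt{2^d/W}=\sqrt m$.
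\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
The score $F(z;t,\tilde v)$ is odd in $\tilde v$, so its mean is $0$. It suffices to bound the gain $\Phi(z,t,\tilde v,b)-F(z;t,\tilde v)$ from below.

\emph{The effect of the shift.} Add $y\one_{\ge t}$ to a column. If $t\in u2$, then $M_{u1}$ is unchanged while $M_{u3}$ and $M_{u5}$ change by $y$, so $G_u$ changes by $y$. If $t\in u4$, then of these three only $M_{u5}$ changes, so $G_u$ changes by $-y$. In column $i$ we have $y=g\tilde v_ib_i$. Hence the shift adds exactly $\xi_\ell^2b_i\,g/K$ to the argument $\xi_\ell\tilde v_iG_{u_\ell}(z^{(i)})/K$ of $X_{\ell,i}$. No entry decreases, so the gain is nonnegative. This is the first claim.

Call an entry $(\ell,i)$ \emph{good} if $\xi_\ell\ne0$, $b_i=1$ and $|G_{u_\ell}(z^{(i)})|\le K/2$. Since $g/K=\theta/\sqrt{m'}\le1/2$, a good entry increases by exactly $\theta/\sqrt{m'}$.

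\emph{Many entries are good.} Assume $\|z\|_\infty\le KH/80$ and fix a column $i$. For a node $u$ let $e_j=M_u-M_{uj}\ge0$, evaluated on $z^{(i)}$. Then
\[
|G_u|=|e_1+e_5-2e_3|\le10\cdot\tfrac15(e_1+\dots+e_5).
\]
The right side is ten times the expected decrease of $M$ when the path moves from $u$ to a uniform child. These decreases telescope along the path, so
\[
\E\sum_{\ell=1}^H|G_{u_\ell}(z^{(i)})|\le10\,\E\big[M_{u_1}(z^{(i)})-z^{(i)}_t\big]\le20\|z\|_\infty\le KH/4 .
\]
In expectation, at most $H/2$ levels therefore have $|G_{u_\ell}(z^{(i)})|>K/2$. Given $u_\ell$, the event that $\xi_\ell\ne0$ and $b_i=1$ has probability $1/5$. Summing over the columns, the expected number of good entries is at least $dH/10$.

\emph{Few lines are close to being clipped.} Before the shift, the entries of a line have mean $0$, have second moment at most $2/5$, and are uncorrelated. In a row this is because the $\tilde v_i$ are independent. In a column it is because the entries are martingale differences. Call a line \emph{good} if its sum before the shift has absolute value at most $4\sqrt{m'}$. By Chebyshev's inequality, a line fails to be good with probability at most $1/40$. So the expected number of good entries in good lines is at least $dH/10-dH/40=3dH/40$.

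Consider a good line with $a$ good entries. Its sum increases by at least $a\theta/\sqrt{m'}$, and this amount is at most $\sqrt{m'}$. Its term in the score thus increases by at least $a\theta/(8m')$. The expected gain is at least
\[
\frac{3dH}{40}\cdot\frac\theta{8m'}=\frac{3\theta m}{320}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
Take $H=\lfloor\log_{20}(\eps T/d)\rfloor$. If $C$ is large enough, then $H\ge H_0$ and $\delta\le\eps/\max\{d,H\}$. Pad the streams of Proposition~\ref{prop} with zero rows to length $T$.
\end{proof}

\section{Lower bounds for histogram queries}

We first show that a single quantile suffices to read the histogram at every checkpoint. We then spread a large quantile over $k$ queries with small values.

\begin{lemma}\label{lem:embed}
Let $\delta$ be as in Theorem~\ref{thm:lower}. Let $T'\le T$ be such that $\eps T'/d^2$ exceeds a large absolute constant. Every $(\eps,\delta)$-dp algorithm for a quantile, or for \sumselect\ with $d\ge2$, on streams of length $T'$ has error $\Omega(\eps^{-1}\Psi_\delta(\log(\eps T'/d^2)))$.
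\end{lemma}

\begin{proof}
Let $\alpha$ be the error, let $H=\lfloor\log_{100}(\eps T'/(7d^2))\rfloor$, and take $n$ and $T_0$ from Proposition~\ref{prop}. Given an input to the checkpoint problem, we insert after each slot one \emph{gadget} for each column $i$. A gadget consists of at most $6T_0$ rows that do not depend on the data, and in total it adds the same amount to every column. The new stream has at most $7ndT_0\le T'$ rows, and we pad it with zero rows. Neighboring streams remain neighboring. Below we subtract the known common offset, so that a gadget starts from the checkpoint histogram $h\in[0,T_0]^d$.

\emph{Quantiles.} Suppose the query is the $\rho$th smallest column sum. In $2T_0$ rows, add $T_0$ to column $i$, add $2T_0$ to $d-\rho$ other columns, and add nothing to the remaining $\rho-1$. The query now equals $T_0+h_i$, so its answer gives $h_i$ within $\alpha$. Another $2T_0$ rows equalize the offsets.

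\emph{\sumselect.} Use the checkpoint problem in dimension $d-1$, and keep the last column as a reference without data. If $\alpha\ge T_0$, the estimate $0$ is within $\alpha$ of $h_i$, so assume $\alpha<T_0$. Add $2T_0$ to column $i$ and to the reference. Then raise the reference one step at a time, so that it takes the values $2T_0+y$ for $y=0,\dots,T_0$. During these steps an accurate answer is either $i$ or the reference. The answer $i$ implies $y\le h_i+\alpha$, and the other answer implies $y\ge h_i-\alpha$. So the first $y$ at which the answer is not $i$, or $T_0$ if there is none, is within $\alpha+1$ of $h_i$. Another $3T_0$ rows equalize the offsets.

In both cases we obtain an $(\eps,\delta)$-dp algorithm for the checkpoint problem with error $\alpha+1$. The bound of Proposition~\ref{prop} is larger than $2$, and the lemma follows.
\end{proof}

The next lemma is essentially the lower bound of \citet{CLNSS24}. Appendix~\ref{app} repeats their argument with the dependence on $\eps$ and $\delta$ that we need.

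\begin{lemma}\label{lem:time}
Let $c$ be a positive integer, $\eps T\ge17$ and $\delta\le\eps/(20\log(\eps T))$. Every $(\eps,\delta)$-dp algorithm for binary counting has error $\Omega(\min\{c,\eps^{-1}\log(\eps T)\})$ on streams of length $T$ with at most $c$ ones.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 2]
Let $Q$ be any quantile, and define the monotone histogram queries
\[
q_j=\min\{c,(Q-jc/2)_+\},\qquad j=0,\dots,k-1 .
\]
Suppose an algorithm answers them with error $\alpha$. We may assume $\alpha<c/4$.

On streams of length $T'=\lfloor N/2\rfloor$ we have $Q\le kc/2$. Given accurate answers, let $j$ be the first index whose answer is at most $3c/4$. It exists because $q_{k-1}\le c/2$. We have $q_j<c$. If $j\ge1$, then also $q_{j-1}>c/2$, so $Q>jc/2$. In either case $Q=jc/2+q_j$, and we recover $Q$ within $\alpha$. Lemma~\ref{lem:embed} gives $\alpha=\Omega(\eps^{-1}\Psi_\delta(\log(\eps N/d^2)))$.

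On streams with at most $c$ all-one rows and otherwise zero rows, $q_0$ counts the all-one rows. So Lemma~\ref{lem:time} gives $\alpha=\Omega(\min\{c,\eps^{-1}\log(\eps T)\})$. Averaging the two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
In item 1, $\log(\eps N/d^2)=\Theta(\log(\eps N))$ and $\log d\le\log(\eps N)$. The lower bound is Theorem~\ref{thm:lower}. For the upper bound take the best of the two algorithms of Theorem~\ref{thm:upper} and the algorithm that always outputs $0$.

In item 2, the lower bounds are Theorem~\ref{thm:lower} and Lemma~\ref{lem:embed}. For the upper bounds, release the histogram by Theorem~\ref{thm:upper}, using $N_t\le T$. A quantile of the released histogram has no larger error, and its largest coordinate solves \sumselect\ with at most twice the error.

In item 3, the upper bound follows in the same way, because $\log(2+\eps T)\le\log(2+\eps T/d)+\log d$. The lower bound for $\eps T\ge Cd$ is Theorem~\ref{thm:lower}. For $\eps T<Cd$ we need $\Omega(\min\{T,d/\eps\})$, which is the packing bound of \citet{HT10}. Let $g=\min\{T,\lfloor d/(4\eps)\rfloor\}$ and consider the $2^d$ streams that start with $g$ copies of one row and are zero afterwards. Error less than $g/2$ identifies that row. Group privacy would then give $1\ge\frac23\,2^de^{-d/4}$, which is false for all $d\ge1$.
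\end{proof}

\appendix
\section{The dependence on the stream length}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Let $g=\min\{c,\lfloor1/\eps\rfloor\}$ and $m=\min\{\lfloor c/g\rfloor,\lfloor\log_{17}(\eps T)\rfloor\}\ge1$. Then $mg\le c$ and $mg=\Omega(\min\{c,\eps^{-1}\log(\eps T)\})$. Suppose the error is less than $mg/2$. The \emph{alarm} is the first time at which the output exceeds $mg/2$.

Divide time into cells of $g$ steps. We construct streams $x_0,\dots,x_m$ and nested intervals $J_0\supset\dots\supset J_m$. The interval $J_i$ has $17^{m-i}$ cells, and $x_i$ has $ig$ ones, none of them after the first cell of $J_i$. On input $x_i$, let $P_i$ be the probability that the alarm falls in $J_i$, and let $R_i$ be the probability that it occurs by the end of $J_i$. We start with the zero stream $x_0$ and the first $17^m$ cells, which fit because $17^mg\le T$. Accuracy gives $R_0=P_0\le1/3$.

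Given $x_i$ and $J_i$, split $J_i$ into $17$ equal parts. One of the last $16$ parts contains the alarm with probability at most $P_i/16$. Call it $J_{i+1}$, and obtain $x_{i+1}$ by filling its first cell with ones. Fact~\ref{fact:group} gives
\[
P_{i+1}\le eP_i/16+e\delta/\eps\le P_i/5+e\delta/\eps .
\]
The two streams agree before $J_{i+1}$ and the algorithm is online, so $R_{i+1}\le R_i+P_{i+1}$. Since $me\delta/\eps\le1/6$,
\[
R_m\le\sum_{i=0}^mP_i\le\frac54\Big(\frac13+\frac16\Big)<\frac23 .
\]
But $x_m$ has $mg$ ones by the end of $J_m$, so accuracy requires $R_m\ge2/3$. This is a contradiction.
\end{proof}

\end{document}
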